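\documentclass[10pt,oneside,a4paper]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\AAA}{\mathfrak{a}}
\newcommand{\BBB}{\mathfrak{b}}
\newcommand{\CCC}{\mathfrak{c}}
\newcommand{\LLL}{\mathfrak{l}}
\newcommand{\MMM}{\mathfrak{m}}
\newcommand{\RRR}{\mathfrak{r}}
\newcommand{\TTT}{\mathfrak{t}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Bimod}{\mathsf{Bimod}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\uuu}{\mathcal{U}}

\title[The Cohomology Comparison Theorem for prestacks]{A fiberwise proof of the Cohomology Comparison Theorem for prestacks}
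\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hochschild cohomology, prestacks, fibered categories, Cohomology Comparison Theorem}
\subjclass{16E40, 18D30}

\begin{document}

\begin{abstract}
  We give a short proof of Lowen and Van den Bergh's theorem that the
  derived category of bimodules over prestacks embeds fully faithfully
  in the derived category of bimodules over the associated graded
  categories. The comparison functor does not preserve projectives, but
  it does so over each object of the base category, and this turns out
  to be enough. No explicit resolution or homotopy is needed, and there
  are no flatness or boundedness assumptions.
\end{abstract}

\maketitle

\section{Introduction}
We fix a commutative ring $k$ and a small category $\uuu$. The Special
Cohomology Comparison Theorem of Gerstenhaber and Schack \cite{GS1,GS2}
says that, when $\uuu$ is a poset, Yoneda cohomology of bimodules over a
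presheaf of algebras on $\uuu$ can be computed over a single algebra. In
\cite{LV} Lowen and Van den Bergh allow $\uuu$ to be arbitrary and replace
presheaves by $k$-linear prestacks. The role of the single algebra is then
taken by a $\uuu$-graded category in the sense of \cite{Lowen}. Our purpose
is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 4.1]{LV}}; see Theorem \ref{main}]\label{intro}
Let $\aaa$, $\bbb$ be $k$-linear prestacks on $\uuu$, and let $\AAA$, $\BBB$
be their graded categories. The comparison functor
\[
\Pi^\ast:\Bimod(\aaa,\bbb)\lra\Bimod_{\uuu}(\AAA,\BBB)
\]
induces a fully faithful functor between the unbounded derived categories.
\end{theorem}

The only earlier proof in this generality that we know of is the one in
\cite{LV}. It identifies the image of $\Pi^\ast$, attaches to a bimodule a
family of natural systems on the categories $\uuu/W$, and transports the bar
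resolution of Baues and Wirsching \cite{BW} to bimodules. The transported
complex is shown to be a resolution by an explicit simplicial contraction.
One concludes with the comparison between natural system cohomology and
presheaf cohomology from \cite{BW} and a reduction to compact generators.

For presheaves of algebras on a poset, Stancu \cite{Stancu} proved a version
for bounded above derived categories relative to $k$. He works with a left
adjoint of the comparison functor and with two explicit resolutions, one due
to Gerstenhaber and Schack and one to Kullmann \cite{Kullmann}. Dinh Van and
Lowen \cite{DVL} construct explicit quasi-isomorphisms between the
Gerstenhaber--Schack complex of a prestack and the Hochschild complex of its
graded category. For the interpretation in terms of $\Ext$ they use Theorem
\ref{intro}.

\medskip

Our argument is as follows. As noted in \cite[\S 3.8]{LV}, $\Pi^\ast$ is
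restriction along a linear functor $\Pi:\TTT\to\RRR$. We regard \emph{$\TTT$
and $\RRR$ themselves} as categories over $\uuu$. Directly from their
definitions we read off two facts.
\begin{enumerate}
\item Restriction to a fiber preserves free modules, and on free modules it
  commutes with the left adjoint $\Pi_!$ of $\Pi^\ast$ (Lemma \ref{restrict}).
\item On a fiber, $\Pi^\ast$ preserves free modules and $\Pi_!$ takes them
  back to where they came from (Lemma \ref{fiber}).
\end{enumerate}
So if $M$ is free, \emph{any} free resolution of $\Pi^\ast M$ splits on each
fiber. It therefore stays exact under $\Pi_!$, and becomes a resolution of
$M$. This is what full faithfulness requires, and the same reasoning applies
to unbounded complexes. None of the steps of the original proof listed above
is used. Apart from definitions, the only outside input is the standard
Proposition \ref{semifree} on semi-free resolutions.

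\medskip

The categories $\TTT$, $\RRR$ and the functor $\Pi$ are taken from
\cite{Lowen,LV}. The idea of applying a left adjoint to a resolution is
already in \cite{Kullmann,Stancu}. Fact (1) is a linear form of the classical
principle that Kan extensions along (co)fibrations are computed on the fibers
(see e.g.\ \cite[\S 1]{Quillen}). Fiberwise arguments in a similar spirit are
used by Hinich \cite[\S 2]{Hinich} for localizations of $\infty$-categories
and by Asashiba \cite{Asashiba} for derived equivalences. Our contribution is
the observation that (1) and (2) hold for $\Pi$ and prove Theorem
\ref{intro}.

\section{Prestacks and their graded categories}
This section fixes notation, which mostly agrees with \cite{LV}. Tensor
products are over $k$. Categories over which we take modules are small, if
necessary with respect to a larger universe.

\subsection{Graded categories}
A \emph{$\uuu$-graded category} $\CCC$ has a set of objects over each
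$U\in\uuu$, and a $k$-module $\CCC_u(x,y)$ for each $u:V\to U$, each $x$ over
$V$ and each $y$ over $U$. It is equipped with associative and unital
compositions $\CCC_u(y,z)\otimes\CCC_v(x,y)\to\CCC_{uv}(x,z)$. The
\emph{fiber} $\CCC_U$ is the linear category formed by the objects over $U$
and the modules $\CCC_{1_U}(x,y)$. We also view $\CCC$ as a linear category,
with
\[
\CCC(x,y)=\bigoplus_u\CCC_u(x,y).
\]

\subsection{Prestacks}
A \emph{$k$-linear prestack} $\aaa$ is a normalized contravariant
pseudo-functor from $\uuu$ to $k$-linear categories. Thus we have linear
categories $\aaa(U)$, linear functors $u^\ast:\aaa(U)\to\aaa(V)$ for
$u:V\to U$, and coherent isomorphisms $c:(uv)^\ast\to v^\ast u^\ast$.
Normalization means that $1_U^\ast$ is the identity, and that so is $c$ when
$u$ or $v$ is an identity.

The graded category $\AAA$ of $\aaa$ has fibers $\AAA_U=\aaa(U)$ and
\[
\AAA_u(A',A)=\aaa(V)(A',u^\ast A).
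\]
The product of $a\in\AAA_u(A',A)$ and $a'\in\AAA_v(A'',A')$ is
$c^{-1}\circ v^\ast(a)\circ a'$. Write $\delta_u\in\AAA_u(u^\ast A,A)$ for
the identity of $u^\ast A$, leaving $A$ out of the notation. By construction
\begin{equation}\label{cart}
\AAA_V(A',u^\ast A)\lra\AAA_u(A',A):a\mapsto\delta_u a
\quad\text{is bijective,}
\end{equation}
and for every arrow $a$ of $\aaa(U)$ we have
\begin{equation}\label{rules}
\delta_u\,u^\ast(a)=a\,\delta_u,\qquad \delta_u\delta_v\,c=\delta_{uv}.
\end{equation}
From now on $\aaa$, $\bbb$ are prestacks with graded categories $\AAA$,
$\BBB$. We use the symbols $\delta$ and $c$ for both.

\section{Bimodule categories and their fibers}
After some generalities on free modules we recall how $\Pi^\ast$ arises from
a linear functor. The two lemmas on which the theorem rests are in
\S\ref{secfiber}.

\subsection{Free modules and semi-free complexes}\label{secfree}
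For a linear category $\LLL$, let $\Mod(\LLL)$ be the category of right
modules, i.e.\ of contravariant linear functors from $\LLL$ to $k$-modules. A
\emph{basis} of a module $N$ is a family of elements $n_i\in N(x_i)$ for which
the induced map $\bigoplus_i\LLL(-,x_i)\to N$ is an isomorphism. A module
with a basis is \emph{free}.

For a linear functor $F:\LLL\to\MMM$, the restriction functor
$F^\ast:\Mod(\MMM)\to\Mod(\LLL)$ is exact and has a left adjoint $F_!$. Both
commute with direct sums. By Yoneda's lemma $F_!\LLL(-,x)=\MMM(-,Fx)$, and on
this module the unit $\eta$ is $f\mapsto F(f)$. Hence
$\eta:N\to F^\ast F_!N$ takes a basis of $N$ to a basis of $F_!N$. This gives
the following test.
\begin{itemize}
\item[$(\ast)$] A map $F_!N\to M$ is an isomorphism if its adjoint
  $N\to F^\ast M$ takes some basis of the $\LLL$-module $N$ to a basis of the
  $\MMM$-module $M$.
\end{itemize}

A complex $P$ of $\LLL$-modules is \emph{semi-free} if, as a graded module,
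$P=\bigoplus_{i\ge0}P_i$ with each $P_i$ free in every degree and
$d(P_i)\subset\bigoplus_{j<i}P_j$. An additive functor which preserves direct
sums and free modules clearly preserves semi-free complexes. We write $K$ and
$D$ for unbounded homotopy and derived categories.

\begin{proposition}[{\cite[\S 3.1]{Keller}, \cite[Appendix C]{Drinfeld}}]\label{semifree}
Every complex of $\LLL$-modules receives a quasi-isomorphism from a semi-free
complex. If $P$ is semi-free, then $\Hom_K(P,N)\to\Hom_D(P,N)$ is bijective
for every complex $N$. In particular a quasi-isomorphism between semi-free
complexes is a homotopy equivalence.
\end{proposition}

\subsection{Bimodules over prestacks}
An object $M$ of $\Bimod(\aaa,\bbb)$ is a family of
$\aaa(U)$-$\bbb(U)$-bimodules $M^U(B,A)$, covariant in $A$ and contravariant
in $B$, together with natural maps
\[
\rho^q:M^V(B,A)\lra M^{V'}(q^\ast B,q^\ast A)\qquad(q:V'\to V)
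\]
such that $\rho^{1_V}$ is the identity and
$\rho^{q'}\rho^q(m)=c\,\rho^{qq'}(m)\,c^{-1}$.

Let $\RRR$ be the graded category whose objects over $V$ are the pairs
$(B,A)$ with $B\in\BBB_V$, $A\in\AAA_V$, and with
\begin{equation}\label{defr}
\RRR_q\bigl((B',A'),(B,A)\bigr)=\BBB_q(B',B)\otimes\AAA_{V'}(q^\ast A,A')
\end{equation}
for $q:V'\to V$. The product of an arrow over $q$ and an arrow over $q'$ is
\[
(b\otimes a)(b'\otimes a')=bb'\otimes a'\,q'^{\ast}(a)\,c .
\]
In other words $\RRR$ is the graded category of the prestack
$\bbb\otimes\aaa^{\mathrm{op}}$. The definition of a bimodule says precisely
that
\[
\Bimod(\aaa,\bbb)=\Mod(\RRR),
\]
where $m\cdot(\delta_qb_0\otimes a)=a\,\rho^q(m)\,b_0$ for
$b_0\in\BBB_{V'}(B',q^\ast B)$.

\subsection{Bimodules over graded categories}
An object $N$ of $\Bimod_\uuu(\AAA,\BBB)$ is a family of $k$-modules
$N_u(B,A)$, for $u:V\to U$, $B\in\BBB_V$ and $A\in\AAA_U$, with associative
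and unital actions
\[
\AAA_p(A,A')\otimes N_u(B,A)\otimes\BBB_q(B',B)\lra N_{puq}(B',A').
\]
Let $\TTT$ have as objects the triples $(B,u,A)$ as above. We make $\TTT$
into a graded category by placing $(B,u,A)$ \emph{over the domain $V$ of $u$}
and putting
\begin{equation}\label{deft}
\TTT_q\bigl((B',u',A'),(B,u,A)\bigr)=
\BBB_q(B',B)\otimes\bigoplus_{p\,:\,puq=u'}\AAA_p(A,A'),
\end{equation}
with $(b\otimes a)(b'\otimes a')=bb'\otimes a'a$. The formula
$n\cdot(b\otimes a)=anb$ identifies
\[
\Bimod_\uuu(\AAA,\BBB)=\Mod(\TTT).
\]

\subsection{The comparison functor}
For $b\otimes a$ in the summand $p$ of \eqref{deft}, there is by \eqref{cart}
a unique $\bar a\in\AAA_{V'}(q^\ast u^\ast A,u'^{\ast}A')$ such that
\begin{equation}\label{bar}
\delta_{u'}\,\bar a=a\,\delta_u\delta_q .
\end{equation}
We define $\Pi:\TTT\to\RRR$ by
\[
\Pi(B,u,A)=(B,u^\ast A),\qquad\Pi(b\otimes a)=b\otimes\bar a .
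\]
This preserves identities. It preserves products because, for a second arrow
$b'\otimes a'$ over $q'$ with domain $(B'',u'',A'')$, \eqref{rules} and
\eqref{bar} give
\[
\delta_{u''}\,\overline{a'}\,q'^{\ast}(\bar a)\,c
=a'\delta_{u'}\delta_{q'}\,q'^{\ast}(\bar a)\,c
=a'\delta_{u'}\,\bar a\,\delta_{q'}\,c
=a'a\,\delta_u\delta_{qq'} .
\]
Restriction along $\Pi$ is the comparison functor of \cite[\S 3.4]{LV}:
\[
(\Pi^\ast M)_u(B,A)=M^V(B,u^\ast A).
\]

\subsection{Restriction to a fiber}\label{secfiber}
Fix $V\in\uuu$. The functor $\Pi$ restricts to $\Pi_V:\TTT_V\to\RRR_V$. We
write $(-)|_V$ for restriction of modules along $\TTT_V\to\TTT$ or
$\RRR_V\to\RRR$. Clearly $(\Pi^\ast M)|_V=\Pi_V^\ast(M|_V)$. For a
$\TTT$-module $N$, the restricted unit
$\eta|_V:N|_V\to\Pi_V^\ast\bigl((\Pi_!N)|_V\bigr)$ is adjoint to a natural map
\[
\beta:\Pi_{V!}(N|_V)\lra(\Pi_!N)|_V .
\]

\begin{lemma}\label{restrict}
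The functor $(-)|_V$ preserves free modules, both over $\TTT$ and over
$\RRR$. If $N$ is a free $\TTT$-module, then $\beta$ is an isomorphism.
\end{lemma}

\begin{proof}
All functors involved commute with direct sums, and every object of $\RRR$ is
of the form $\Pi x$. So it suffices to consider $N=\TTT(-,x)$ and
$\Pi_!N=\RRR(-,\Pi x)$. Write $x=(B,u,A)$ with $u:W\to U$. For each
$q:V\to W$ put
\[
x_q=(q^\ast B,uq,A),\qquad e_q=\delta_q\otimes1_A\in\TTT_q(x_q,x).
\]
By \eqref{rules} and \eqref{bar} we have $\Pi(e_q)=\delta_q\otimes c^{-1}$.
For $z\in\TTT_V$ and $y\in\RRR_V$, left multiplication by $e_q$ and by
$\Pi(e_q)$ gives the maps
\begin{align*}
\TTT_V(z,x_q)&\lra\TTT_q(z,x):&
b\otimes a&\mapsto\delta_qb\otimes a,\\
\RRR_V(y,\Pi x_q)&\lra\RRR_q(y,\Pi x):&
b\otimes a&\mapsto\delta_qb\otimes ac^{-1}.
\end{align*}
In the first line both sides are sums over the same arrows $p$, by
\eqref{deft}. Hence both maps are bijective by \eqref{cart} for $\BBB$.
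Summing over $q$, we find that $(e_q)_q$ is a basis of $N|_V$ and that
$(\Pi(e_q))_q$ is a basis of $(\Pi_!N)|_V$. Since $\eta(e_q)=\Pi(e_q)$, the
map $\beta$ is an isomorphism by $(\ast)$.
\end{proof}

\begin{lemma}\label{fiber}
If $M$ is a free $\RRR_V$-module, then $\Pi_V^\ast M$ is free and the counit
$\epsilon:\Pi_{V!}\Pi_V^\ast M\to M$ is an isomorphism.
\end{lemma}

\begin{proof}
We may assume that $M=\RRR_V(-,y)$ with $y=(B,A)$. Put $x=(B,1_V,A)$, so that
$\Pi x=y$. For $z=(B',u',A')\in\TTT_V$, the map
$\Pi:\TTT_V(z,x)\to\RRR_V(\Pi z,y)$ is
\[
\BBB_V(B',B)\otimes\AAA_{u'}(A,A')\lra
\BBB_V(B',B)\otimes\AAA_V(A,u'^{\ast}A'):b\otimes a\mapsto b\otimes\bar a,
\]
where $\delta_{u'}\bar a=a$. It is bijective by \eqref{cart} for $\AAA$. Thus
the element $1_y\in M(y)=(\Pi_V^\ast M)(x)$, which is a basis of $M$, is also
a basis of $\Pi_V^\ast M$. As $\epsilon$ is adjoint to the identity of
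$\Pi_V^\ast M$, it is an isomorphism by $(\ast)$.
\end{proof}

\section{The Cohomology Comparison Theorem}

\subsection{Main result}

\begin{theorem}\label{main}
For arbitrary $k$-linear prestacks $\aaa$, $\bbb$ on $\uuu$, the functor
\[
\Pi^\ast:D(\Bimod(\aaa,\bbb))\lra D(\Bimod_\uuu(\AAA,\BBB))
\]
is fully faithful. Consequently, for all bimodules $M$, $N$ and all $i$, it
induces an isomorphism
\[
\Ext^i_{\Bimod(\aaa,\bbb)}(M,N)\cong
\Ext^i_{\Bimod_\uuu(\AAA,\BBB)}(\Pi^\ast M,\Pi^\ast N).
\]
\end{theorem}

\begin{proof}
Let $M$, $N$ be complexes of $\RRR$-modules. By Proposition \ref{semifree} we
may assume that $M$ is semi-free, and we may choose a quasi-isomorphism
$s:P\to\Pi^\ast M$ with $P$ semi-free. Let $t:\Pi_!P\to M$ be adjoint to $s$.
For $V\in\uuu$ the square
\[
\xymatrix@C=5em{
\Pi_{V!}(P|_V)\ar[r]^-{\Pi_{V!}(s|_V)}\ar[d]_{\beta}&
\Pi_{V!}\Pi_V^\ast(M|_V)\ar[d]^{\epsilon}\\
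(\Pi_!P)|_V\ar[r]_-{t|_V}& M|_V
}
\]
commutes, since both composites are adjoint to $s|_V$.

By Lemmas \ref{restrict} and \ref{fiber}, the vertical maps are isomorphisms
and the complexes $P|_V$ and $\Pi_V^\ast(M|_V)$ are semi-free. So the
quasi-isomorphism $s|_V$ is a homotopy equivalence. Then so is its image
under the additive functor $\Pi_{V!}$, and hence so is $t|_V$. Every object
of $\RRR$ lies in some fiber, and therefore $t$ is a quasi-isomorphism.

As $\Pi_!P$ and $M$ are semi-free, $t$ is even a homotopy equivalence. We
obtain bijections
\begin{multline*}
\Hom_D(M,N)=\Hom_K(M,N)\cong\Hom_K(\Pi_!P,N)\\
\cong\Hom_K(P,\Pi^\ast N)=\Hom_D(P,\Pi^\ast N),
\end{multline*}
whose composite is $f\mapsto\Pi^\ast(f)\circ s$. Since $s$ is invertible in
the derived category, $f\mapsto\Pi^\ast(f)$ is bijective.
\end{proof}

Taking $\bbb=\aaa$ gives the comparison of Hochschild cohomologies.

\begin{corollary}
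We have $\Pi^\ast\aaa=\AAA$. Hence for every $\aaa$-bimodule $M$
\[
\Ext^i_{\Bimod(\aaa,\aaa)}(\aaa,M)\cong
\Ext^i_{\Bimod_\uuu(\AAA,\AAA)}(\AAA,\Pi^\ast M).
\]
\end{corollary}

\begin{proof}
By \eqref{cart}, $m\mapsto\delta_um$ identifies
$(\Pi^\ast\aaa)_u(B,A)=\aaa(V)(B,u^\ast A)$ with $\AAA_u(B,A)$. This respects
the actions, since \eqref{rules} and \eqref{bar} give
\[
\delta_{u'}\bigl(\bar a\,q^\ast(m)\,b_0\bigr)=a\,(\delta_um)\,(\delta_qb_0).
\]
Now apply Theorem \ref{main}.
\end{proof}

\subsection{Relation with the bar resolution}
We end with two remarks which are not needed for the proof.

\begin{remark}
The passage to fibers is essential in our argument. Let $k\neq0$, let $\uuu$
be the poset with one non-identity arrow $u:0\to1$, and let $\aaa=\bbb$ be
constant with value $k$. A $\TTT$-module is a diagram
$N_{1_0}\to N_u\leftarrow N_{1_1}$. The free $\RRR$-module $\aaa$ is sent by
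$\Pi^\ast$ to the diagram of identities $k\to k\leftarrow k$, which is not
projective. Restriction to the fibers forgets the right-hand arrow, and the
two remaining pieces $k\to k$ and $k$ are free.
\end{remark}

\begin{remark}
In \cite[\S 3.10]{LV} the image under $\Pi^\ast$ of a representable module is
resolved by a specific bar complex. There a contraction has to be written
down in order to see that this complex is a resolution at all. Above we start
from an arbitrary resolution, so that exactness is given. A contraction then
exists on each fiber because the module being resolved is free there, and it
is linear over $\TTT_V$. This linearity is what allows us to apply $\Pi_{V!}$
without any flatness assumption.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Asashiba}
H.~Asashiba, \emph{Gluing derived equivalences together}, Adv. Math.
\textbf{235} (2013), 134--160, arXiv:1204.0196.

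\bibitem{BW}
H.-J.~Baues and G.~Wirsching, \emph{Cohomology of small categories}, J. Pure
Appl. Algebra \textbf{38} (1985), 187--211.

\bibitem{DVL}
H.~Dinh Van and W.~Lowen, \emph{The Gerstenhaber--Schack complex for
prestacks}, Adv. Math. \textbf{330} (2018), 173--228, arXiv:1508.03792.

\bibitem{Drinfeld}
V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra \textbf{272}
(2004), 643--691.

\bibitem{GS1}
M.~Gerstenhaber and S.~D.~Schack, \emph{Algebraic cohomology and deformation
theory}, Deformation theory of algebras and structures and applications,
Kluwer, Dordrecht, 1988, pp.~11--264.

\bibitem{GS2}
M.~Gerstenhaber and S.~D.~Schack, \emph{The cohomology of presheaves of
algebras. I. Presheaves over a partially ordered set}, Trans. Amer. Math.
Soc. \textbf{310} (1988), 135--165.

\bibitem{Hinich}
V.~Hinich, \emph{Dwyer--Kan localization revisited}, Homology Homotopy Appl.
\textbf{18} (2016), 27--48, arXiv:1311.4128.

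\bibitem{Keller}
B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{27} (1994), 63--102.

\bibitem{Kullmann}
C.~B.~Kullmann, \emph{Adjoints and cohomology for presheaves of algebras over
a poset}, Ph.D. thesis, SUNY at Buffalo, 1998. Cited after the account in
\cite[\S 2]{Stancu}.

\bibitem{Lowen}
W.~Lowen, \emph{Hochschild cohomology of presheaves as map-graded
categories}, Int. Math. Res. Not. IMRN (2008), Art. ID rnn118.

\bibitem{LV}
W.~Lowen and M.~Van den Bergh, \emph{A Hochschild cohomology comparison
theorem for prestacks}, Trans. Amer. Math. Soc. \textbf{363} (2011),
969--986. Numbering refers to arXiv:0905.2354.

\bibitem{Quillen}
D.~Quillen, \emph{Higher algebraic $K$-theory. I}, Lecture Notes in Math.,
vol.~341, Springer, Berlin, 1973, pp.~85--147.

\bibitem{Stancu}
A.~Stancu, \emph{On the Cohomology Comparison Theorem}, arXiv:1010.4819.

\end{thebibliography}

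\end{document}
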